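\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathcal P}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\limdir}{\varinjlim\nolimits}
\newcommand{\liminv}{\varprojlim\nolimits}

\newtheorem{IThm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{IProb}[IThm]{Problem}
\newtheorem{IDefi}[IThm]{Definition}
\newtheorem{Defi}[Lem]{Definition}
\newtheorem{Rmk}[Lem]{Remark}
\newtheorem{Ex}[Lem]{Example}

\title{Acyclic functors on graded posets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

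When is a homotopy colimit of classifying spaces of groups again a classifying space? D\'iaz met this question in the study of $p$-local finite groups, and in his thesis \cite{thesis} it led him to an algebraic problem.

\begin{IProb}
Let $\P$ be a graded poset. Find conditions under which a functor $F:\P\to\Ab$ is \emph{$\limdir$-acyclic}, that is, $\limdir_tF=0$ for all $t\geq1$.
\end{IProb}

His answer rests on the following notion, in which $\P_n$ is the set of objects of degree $n$.

\begin{IDefi}\label{def:pp}
For $p\in\P$ put $\im(p)=\sum_{o<p}\im F(o\leq p)$ and $\Coker(p)=F(p)/\im(p)$. The functor $F$ is \emph{pseudo-projective} if, for every $q\in\P$ and every $n\leq\deg q$, the kernel of
\[
s:\bigoplus_{p\in\P_n,\ p\leq q}F(p)\longrightarrow F(q),\qquad (x_p)\longmapsto\sum_pF(p\leq q)(x_p),
\]
is contained in $\bigoplus_p\im(p)$.
\end{IDefi}

The purpose of this note is to give a short proof of the main theorem on these functors.

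\begin{IThm}[D\'iaz]\label{thm:main}
Every pseudo-projective functor on a bounded below graded poset is $\limdir$-acyclic.
\end{IThm}

We know of two earlier proofs. The original one \cite{thesis,family} filters the chain complex of $F$ twice. This gives a spectral sequence whose first page is the target of further spectral sequences, and the classes in these are killed by a three-step modification of representatives. The second is due to Carri\'on Santiago and D\'iaz \cite[Theorems A and B]{mackey}. They first prove that pseudo-projectivity is equivalent to the injectivity of all the maps $\limdir_{p<q}F(p)\to F(q)$. They then use the injective model structure on unbounded chain complexes, the Reedy model structure on diagrams of such complexes, and the total derived functor of the direct limit.

We filter the functor itself. Let $F_n\subseteq F$ be generated by the values of $F$ in degrees at most $n$. Then Definition \ref{def:pp} says precisely that
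\[
(F_n/F_{n-1})(q)=\bigoplus_{p\in\P_n,\ p\leq q}\Coker(p).
\]
So $F_n/F_{n-1}$ is a sum of constant functors on cones, and the theorem follows from the long exact sequence. The complete proof consists of Lemma \ref{lem:cone}(a), Lemma \ref{lem:layers} and the first paragraph of Section \ref{sec:direct}. It needs no spectral sequence or model structure, and it does not pass through the maps $\limdir_{p<q}F(p)\to F(q)$.

The same observation gives two companion results, which have long separate proofs in \cite{thesis}. The dual notions are recalled in Definition \ref{def:pi}.

\begin{IThm}[D\'iaz]\label{thm:proj}
On a bounded below graded poset, the projective functors are the pseudo-projective ones for which every $\Coker(p)$ is free.
\end{IThm}

\begin{IThm}[D\'iaz]\label{thm:dual}
On a bounded above graded poset, every pseudo-injective functor is $\liminv$-acyclic. The injective functors are the pseudo-injective ones for which every $\Ker(p)$ is an injective group.
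\end{IThm}

Filtering by induced functors is an old device. It occurs as the trace filtration for quasi-hereditary algebras \cite{dlab} and linear Reedy categories \cite{ds}, and it is used for representations of quivers by Enochs and Estrada \cite{ee} and by Bak \cite{bak}. Induced functors also appear in \cite[Sections 3.1 and 3.3]{thesis}, where their acyclicity is deduced from Theorem \ref{thm:main}. Our contribution is to recognize pseudo-projectivity as a description of the layers of this filtration, which allows that deduction to be reversed.

The thesis applies the dual theory to integral cohomology. We also give a short proof of its principal result in that direction; the terms are defined in Section \ref{sec:coh}.

\begin{IThm}\label{thm:coh}
Let $\P$ be a bounded above graded poset with finitely many objects above each object. If $\P$ has an adequate covering family and an adequate global covering family $\{K_n\}$, then $H^t(\P;\Z)=0$ for $t\geq1$ and $H^0(\P;\Z)\cong\Z^{|K_0|}$.
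\end{IThm}

The statement in \cite{thesis} is that the higher cohomology vanishes if and only if $\P$ has $|K_0|$ components. Theorem \ref{thm:coh} shows that both sides of this equivalence always hold.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:filt} describes the filtration. Sections \ref{sec:direct}, \ref{sec:inverse} and \ref{sec:coh} treat direct limits, inverse limits and cohomology. No result of \cite{thesis} is assumed. For reference, our statements correspond to those of its introduction as follows:
\begin{itemize}
\item Theorem \ref{thm:main} is Theorem 7 (Theorem 3.2.3 in the text, and Theorem B of \cite{family}).
\item Theorem \ref{thm:proj} is Theorem 6, and Theorem \ref{thm:dual} is Theorems 13 and 14.
\item Theorem \ref{thm:coh} implies Theorem 19 (Theorem 5.3.6 in the text).
\end{itemize}

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Graded posets}
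A poset $\P$ is \emph{graded} if it has a strictly increasing map $\deg:\P\to\Z$ that increases by $1$ along each covering relation. We use the following consequence:
\begin{equation}\label{eq:between}
\text{if $o\leq q$ and $n$ lies between $\deg o$ and $\deg q$, then $o\leq p\leq q$ for some $p\in\P_n$.}
\end{equation}
Indeed, the chains from $o$ to $q$ have bounded length, and a longest one consists of covering relations.

The poset is \emph{bounded below} or \emph{above} if its set of degrees is. In Sections \ref{sec:filt} and \ref{sec:direct} it is bounded below, and we translate the degrees so that $\deg\geq0$. In Sections \ref{sec:inverse} and \ref{sec:coh} it is bounded above, and we also change sign, so that $\deg$ is \emph{decreasing} and $\deg\geq0$.

\subsection{Derived functors of direct and inverse limit}
The groups $\limdir_tF$ and $\liminv^tF$ are the homology and the cohomology of the standard complexes
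\[
C_t(F)=\bigoplus_{q_0\leq\dots\leq q_t}F(q_0),\qquad
C^t(F)=\prod_{q_0\leq\dots\leq q_t}F(q_t),
\]
whose differentials $d$ are the alternating sums of the face and coface maps. This is the definition in \cite{thesis}; see also \cite[Appendix II.3]{gz}. Both complexes are exact in $F$, so short exact sequences of functors give long exact sequences. For the constant functor $c_\Z$ we have $\liminv^tc_\Z=H^t(\P;\Z)$.

\subsection{Induced and coinduced functors}
A family of abelian groups $A=(A(p))_{p\in\P_n}$ defines two functors on $\P$:
\[
(\Ind_nA)(q)=\bigoplus_{p\in\P_n,\ p\leq q}A(p),\qquad
(\Coind_nA)(q)=\prod_{p\in\P_n,\ p\geq q}A(p).
\]
Arrows act by inclusions on the first and by projections on the second. Directly from the definitions,
\[
\Hom(\Ind_nA,F)=\prod_p\Hom(A(p),F(p)),\quad
\Hom(F,\Coind_nA)=\prod_p\Hom(F(p),A(p)).
\]
Hence $\Ind_nA$ is projective if all $A(p)$ are free, and $\Coind_nA$ is injective if all $A(p)$ are injective.

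\begin{Lem}\label{lem:cone}
{\rm(a)} $\Ind_nA$ is $\limdir$-acyclic.

{\rm(b)} $\Coind_nA$ is $\liminv$-acyclic, and its inverse limit is $\prod_{p\in\P_n}A(p)$.
\end{Lem}

\begin{proof}
(a) The complex $C_*(\Ind_nA)$ is the direct sum, over $p\in\P_n$, of the chain complexes of the nerves of $\{q\mid q\geq p\}$ with constant coefficients $A(p)$. Each of these nerves is a cone with apex $p$.

(b) Likewise, $C^*(\Coind_nA)$ is the product of the cochain complexes of the cones $\{q\mid q\leq p\}$ with coefficients $A(p)$.
\end{proof}

\section{A filtration}\label{sec:filt}

For any functor $F:\P\to\Ab$ define subfunctors $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ by
\[
F_n(q)=\sum_{o\leq q,\ \deg o\leq n}\im F(o\leq q).
\]
We have $F_n(q)=F(q)$ for $n\geq\deg q$, so their union is $F$.

\begin{Lem}\label{lem:layers}
The maps $s$ induce epimorphisms of functors $\Ind_n\Coker\to F_n/F_{n-1}$. They are all isomorphisms if and only if $F$ is pseudo-projective.
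\end{Lem}

\begin{proof}
Both functors vanish at $q$ if $\deg q<n$, so let $\deg q\geq n$. By \eqref{eq:between}, every arrow $o\leq q$ with $\deg o\leq n$ factors through some $p\in\P_n$, and $o<p$ exactly when $\deg o<n$. Therefore
\[
s\Big(\bigoplus_pF(p)\Big)=F_n(q),\qquad s\Big(\bigoplus_p\im(p)\Big)=F_{n-1}(q).
\]
So $s$ induces a surjection $\bigoplus_p\Coker(p)\to F_n(q)/F_{n-1}(q)$, natural in $q$. Its kernel is the image of $\Ker s$ in $\bigoplus_p\Coker(p)$, which is zero if and only if $\Ker s\subseteq\bigoplus_p\im(p)$.
\end{proof}

\begin{Ex}
Let $F$ be a pushout diagram of inclusions $B\supseteq A\subseteq C$, with $A$ in degree $0$. Then $F_0$ is the constant diagram $A\leftarrow A\to A$, and $F_1/F_0$ is $B/A\leftarrow0\to C/A$.
\end{Ex}

\section{Higher direct limits}\label{sec:direct}

\subsection{Pseudo-projectivity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:layers} and \ref{lem:cone}(a), every $F_n/F_{n-1}$ is $\limdir$-acyclic. Since $F_{-1}=0$, the long exact sequence shows inductively that every $F_n$ is $\limdir$-acyclic. A cycle in $C_t(F)$ is a finite sum, so it lies in some $C_t(F_n)$. If $t\geq1$, it is a boundary there.
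\end{proof}

\begin{Rmk}
The argument also covers the ungraded version in \cite[Theorem B]{mackey}, for modules over any ring. In fact it applies to every poset with the descending chain condition. In \cite{mackey}, $F$ is called pseudo-projective if each finite relation $\sum_{p\in J}F(p\leq q)(x_p)=0$ forces $x_p\in\im(p)$ for all maximal $p\in J$.

Let $\deg$ be the ordinal-valued height function, and replace $F_{n-1}$ by the subfunctor $F_{<n}$ generated in degrees less than $n$. Again $s$ induces an epimorphism $\Ind_n\Coker\to F_n/F_{<n}$. A condition $s(x)\in F_{<n}(q)$ gives a finite relation in degrees at most $n$, in which the objects of degree $n$ are maximal. So $x\in\bigoplus_p\im(p)$, and the epimorphism is an isomorphism. As above, acyclicity passes to extensions and to increasing unions, so $F$ is acyclic by transfinite induction.
\end{Rmk}

\subsection{Projective objects in $\Ab^\P$}

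\begin{proof}[Proof of Theorem \ref{thm:proj}]
Suppose that $F$ is pseudo-projective and every $\Coker(p)$ is free. By Lemma \ref{lem:layers} each $F_n/F_{n-1}$ is projective, so each inclusion $F_{n-1}\subseteq F_n$ splits. Thus $F\cong\bigoplus_n\Ind_n\Coker$ is projective.

Conversely, a projective functor is a summand of a direct sum of functors $\Z[\Hom_\P(o,-)]$. The two conditions pass to sums and summands, so we may assume that $F$ is one of these functors. Then $\Coker(o)=\Z$, and $\Coker(p)=0$ for $p\neq o$. In particular, Definition \ref{def:pp} imposes a condition only when $n=\deg o$ and $o\leq q$. In that case $s$ is the identity of $\Z$.
\end{proof}

\section{Higher inverse limits}\label{sec:inverse}

From now on $\deg$ is decreasing and non-negative.

\begin{Defi}\label{def:pi}
Let $\Ker(p)\subseteq F(p)$ consist of the elements killed by $F(p\leq o)$ for all $o>p$. The functor $F$ is \emph{pseudo-injective} if, for every $q\in\P$ and every $n\leq\deg q$, the image of
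\[
r:F(q)\longrightarrow\prod_{p\in\P_n,\ p\geq q}F(p),\qquad x\longmapsto\big(F(q\leq p)(x)\big)_p,
\]
contains $\prod_p\Ker(p)$.
\end{Defi}

Let $F^n(q)\subseteq F(q)$ consist of the elements killed by $F(q\leq o)$ for all $o\geq q$ with $\deg o<n$. This defines subfunctors $F=F^0\supseteq F^1\supseteq\cdots$, and $F^n(q)=0$ for $n>\deg q$.

\begin{Lem}\label{lem:colayers}
The maps $r$ induce monomorphisms of functors $F^n/F^{n+1}\to\Coind_n\Ker$. They are all isomorphisms if and only if $F$ is pseudo-injective.
\end{Lem}

\begin{proof}
Both functors vanish at $q$ if $\deg q<n$. Otherwise \eqref{eq:between} gives $F^{n+1}(q)=\Ker r$ and $F^n(q)=r^{-1}\big(\prod_p\Ker(p)\big)$. So $r$ identifies the quotient with $\im r\cap\prod_p\Ker(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $F$ be pseudo-injective, and let $z_0\in C^t(F)$ be a cocycle with $t\geq1$. Each $F^n/F^{n+1}$ is $\liminv$-acyclic by Lemmas \ref{lem:colayers} and \ref{lem:cone}(b). So we can write successively
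\[
z_n=dy_n+z_{n+1},\qquad y_n\in C^{t-1}(F^n),\quad z_{n+1}\in C^t(F^{n+1}).
\]
Since $F^n(q)=0$ for $n>\deg q$, any given coordinate of $y_n$ or $z_n$ vanishes for large $n$. Hence $y=\sum_ny_n$ is defined, and $dy=z_0$.

If in addition every $\Ker(p)$ is injective, then so is each $F^n/F^{n+1}$, and the projections $F/F^{n+1}\to F/F^n$ split. Thus $F=\liminv_nF/F^n\cong\prod_n\Coind_n\Ker$ is injective.

Conversely, let $F$ be injective. Embed each $F(o)$ in an injective group $Q_o$, and let $E_o$ be the functor that is constant with value $Q_o$ on $\{q\mid q\leq o\}$ and zero elsewhere. Then $F$ embeds in $\prod_oE_o$, so it is a summand of this product. The two conditions pass to products and summands, so it suffices to check them for $E_o$. Here $\Ker(o)=Q_o$, and $\Ker(p)=0$ for $p\neq o$. Definition \ref{def:pi} imposes a condition only when $n=\deg o$ and $q\leq o$, and then $r$ is the identity of $Q_o$.
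\end{proof}

\section{Cohomology}\label{sec:coh}

In this section the sets $(i\downarrow\P)_n=\{j\in\P_n\mid j\geq i\}$ are finite. The definitions are those of \cite[Chapter 5]{thesis}. A map of free abelian groups is \emph{pure} if its cokernel is free. A pure injection between free abelian groups of the same finite rank is an isomorphism, because its cokernel is free of rank zero.

\subsection{Covering families}
Put $R^i_0=1$, and for $\deg i>n$ put
\[
R^i_{n+1}=\sum_{j\in(i\downarrow\P)_n}R^j_n-R^i_n.
\]

\begin{Defi}\label{def:cover}
A \emph{covering family} is a choice of subsets $J^i_n\subseteq(i\downarrow\P)_n$, for $0\leq n\leq\deg i$, such that for $n<\deg i$:
\begin{enumerate}
\item[(a)] every $j\in(i\downarrow\P)_n$ lies above some $k\in J^i_{n+1}$;
\item[(b)] $J^k_n\subseteq J^i_n$ for every $k\in J^i_{n+1}$.
\end{enumerate}
It is \emph{adequate} if $R^i_n=\sum_{j\in J^i_n}R^j_n$ for $n<\deg i$. (The definition in \cite{thesis} also includes a connectedness condition, which we do not need.)
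\end{Defi}

Define functors recursively by
\[
G_0=c_\Z,\qquad I_n=\Coind_n(G_n|_{\P_n}),\qquad G_{n+1}=\Coker(r:G_n\to I_n).
\]
In \cite{thesis} they are written $F_n$ and $\Ker'_{F_n}$. The functor $I_n$ vanishes in degrees less than $n$, and $r$ is the identity in degree $n$. So $G_{n+1}$ vanishes in degrees less than $n+1$.

The next lemma takes the place of \cite[Propositions 5.2.3 and 5.2.8]{thesis}; see also \cite[Section 3]{method}. The complements $N(i)$ in its proof appear in \cite[Remark 5.2.5 and Section 5.2.2]{thesis} as a consequence of those propositions. Using them within the induction removes the divisibility arguments needed there.

\begin{Lem}\label{lem:local}
Suppose that $\P$ has an adequate covering family. For $\deg i\geq n$, the group $G_n(i)$ is free of rank $R^i_n$. For $\deg i>n$, the map
\[
\rho_n:G_n(i)\longrightarrow\prod_{j\in J^i_n}G_n(j)
\]
is an isomorphism.
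\end{Lem}

\begin{proof}
For $n=0$, adequacy says that $J^i_0$ has one element when $\deg i>0$, and the claims follow. Assume them for $n$, and let $\deg i\geq n+1$. Let $N(i)\subseteq I_n(i)$ be the group of tuples that vanish on $J^i_n$. Since $\rho_n$ is an isomorphism, $r$ is injective and $I_n(i)=r(G_n(i))\oplus N(i)$. So $G_{n+1}(i)\cong N(i)$ is free of rank $R^i_{n+1}$.

Now let $\deg i>n+1$. For $k\in J^i_{n+1}$, condition (b) shows that the projection $I_n(i)\to I_n(k)$ sends $N(i)$ into $N(k)$. Thus $\rho_{n+1}$ is the map
\[
N(i)\longrightarrow\prod_{k\in J^i_{n+1}}N(k)
\]
that restricts a tuple to each of the sets $(k\downarrow\P)_n$. By (a), every coordinate of the tuple can be read off from one of these restrictions. So $\rho_{n+1}$ has a left inverse, and is a pure injection. Its source and target have the same rank by adequacy, so it is an isomorphism.
\end{proof}

\subsection{Global behaviour}
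By Lemma \ref{lem:local}, each $r:G_n\to I_n$ is injective. So $0\to c_\Z\to I_0\to I_1\to\cdots$ is exact, and by Lemma \ref{lem:cone}(b) it is a resolution by acyclic functors. Therefore $H^*(\P;\Z)$ is the cohomology of the complex $(D^*,d)$ with
\[
D^n=\liminv I_n=\prod_{i\in\P_n}G_n(i).
\]
By left exactness, its group of $n$-cocycles is $Z^n=\liminv G_n$. Given subsets $K_n\subseteq\P_n$, write $D^n=A^n\oplus B^n$, where $A^n$ collects the factors indexed by $K_n$ and $B^n$ the others. Let $\pi:D^n\to A^n$ be the projection.

\begin{Defi}
The sets $K_n$ form a \emph{global covering family} if $\pi:Z^0\to A^0$ is pure and, for every $n\geq0$, the map $\pi:Z^n\to A^n$ is injective and $\pi d:B^n\to A^{n+1}$ is pure. The family is \emph{adequate} if for every $n\geq0$ there is an equality of integers
\[
\sum_{i\in\P_n}R^i_n=\sum_{i\in K_n}R^i_n+\sum_{i\in K_{n+1}}R^i_{n+1}.
\]
\end{Defi}

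By Lemma \ref{lem:local}, adequacy says that $B^n$ and $A^{n+1}$ have the same finite rank.

\begin{proof}[Proof of Theorem \ref{thm:coh}]
As $\pi$ is injective on $Z^n$, we have $Z^n\cap B^n=0$. So both maps in
\[
B^n\xrightarrow{\ d\ }Z^{n+1}\xrightarrow{\ \pi\ }A^{n+1}
\]
are injective. Their composite is a pure injection between groups of the same finite rank, hence an isomorphism. It follows that $d:B^n\to Z^{n+1}$ is an isomorphism, and so $H^{n+1}(\P;\Z)=0$ for all $n\geq0$. For $n=0$ this isomorphism also gives $D^0=Z^0\oplus B^0$, whence
\[
H^0(\P;\Z)=Z^0\cong A^0=\Z^{|K_0|}.
\]
In particular, $\P$ has exactly $|K_0|$ components.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bak} R.~H. Bak, \emph{Direct limit closure of induced quiver representations}, arXiv:1805.04169.

\bibitem{mackey} G. Carri\'on Santiago and A. D\'iaz Ramos, \emph{Mackey functors for posets}, arXiv:2312.13989.

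\bibitem{ds} G. Dalezios and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Linear Reedy categories, quasi-hereditary algebras and model structures}, arXiv:2409.06823.

\bibitem{thesis} A. D\'iaz Ramos, \emph{Homological algebra on graded posets}, Ph.D. thesis, arXiv:1002.4312.

\bibitem{family} A. D\'iaz Ramos, \emph{A family of acyclic functors}, J. Pure Appl. Algebra \textbf{213} (2009); arXiv:0706.2113.

\bibitem{method} A. D\'iaz Ramos, \emph{A method for integral cohomology of posets}, arXiv:0706.2118.

\bibitem{dlab} V. Dlab and C.~M. Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, in: Representations of algebras and related topics, London Math. Soc. Lecture Note Ser. 168, Cambridge University Press, 1992.

\bibitem{ee} E. Enochs and S. Estrada, \emph{Projective representations of quivers}, Comm. Algebra \textbf{33} (2005).

\bibitem{gz} P. Gabriel and M. Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

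\end{thebibliography}

\end{document}
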